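\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\sH}{\mathrm{H}}
\newcommand{\sI}{\mathrm{I}}

\begin{document}

\title{A short proof of the subgroup formula for f-invariant entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seward proved that restricting an action of a finitely generated free group to a subgroup of finite index multiplies the f-invariant entropy by the index. We give a short and elementary proof of this theorem. The expressions defining the two entropies turn out to be values of a single sum over the Schreier graph of the subgroup, and we compare these values using only the monotonicity of mutual information. Markov processes are not needed.
\end{abstract}
\maketitle

\section{Introduction}

The f-invariant entropy is a measure conjugacy invariant for actions of finitely generated free groups. Bowen introduced it in \cite{B10a} in order to distinguish Bernoulli shifts over these groups, and for the group $\mathbb{Z}$ it reduces to Kolmogorov--Sinai entropy. One of the first facts about Kolmogorov--Sinai entropy is that passing to the $n$-th power of a transformation multiplies its entropy by $n$. Seward \cite{S14} extended this fact to free groups of any finite rank. The purpose of this paper is to give a short proof of his theorem.

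We first recall the definition, leaving the details to Section \ref{SEC FINV}. Suppose that a free group $G$, with finite free generating set $S$, acts on a standard probability space $(X, \mu)$ and preserves $\mu$. To a partition $\alpha$ of finite Shannon entropy one attaches the number
$$F_G(S, \alpha) = (1 - 2|S|) \cdot \sH(\alpha) + \sum_{s \in S} \sH(\alpha \vee s \cdot \alpha).$$
When $\alpha$ is generating, $f_G(X, \mu)$ is the limit of $F_G(S, B_S(m) \cdot \alpha)$ as $m \to \infty$, where $B_S(m) \cdot \alpha$ is the join of the translates of $\alpha$ over the ball of radius $m$. The invariant is defined precisely when such a generating partition exists.

\begin{thm}[Seward, {\cite[Theorem 1.1]{S14}}] \label{THM MAIN}
Consider a measure preserving action of a finitely generated free group $G$ on a standard probability space $(X, \mu)$, together with its restriction to a finite index subgroup $H \leq G$. If one of $f_G(X, \mu)$ and $f_H(X, \mu)$ is defined, then so is the other, and
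$$f_H(X, \mu) = |G : H| \cdot f_G(X, \mu).$$
\end{thm}

The action need not be ergodic or free, the subgroup need not be normal, and the two sides may equal $-\infty$.

The only earlier proof known to us is the one in \cite{S14} (see also the survey \cite[Section 4.2]{B20}). It shows that a Markov process remains Markov when restricted to a finite index subgroup. It then establishes the formula for Markov processes and normal subgroups, by counting edges in a transversal that is connected in both the left and the right Cayley graph. Finally it passes to arbitrary subgroups, and reaches arbitrary actions through two separate arguments with Markov approximations.

The proof given here needs none of these steps. The idea is to let the partition depend on a coset. We place a partition $\xi_c$ at each vertex $c$ of the Schreier graph of $H$, add up the entropies at the vertices, and subtract the mutual informations across the edges. A constant family $\xi_c = \alpha$ gives $|G : H| \cdot F_G(S, \alpha)$. The family $\xi_{H \delta} = \delta^{-1} \cdot \beta$, with $\delta$ running over a Schreier transversal, gives exactly $F_H(T, \beta)$, where $T$ is the Schreier generating set. For the relevant $\beta$, the second family can be refined to a constant one without increasing the sum, and this yields $f_H \geq |G : H| \cdot f_G$. The opposite inequality is the chain rule along a spanning tree. Apart from basic properties of Shannon entropy, we quote only Schreier's theorem and the fact that $f_G(X, \mu)$ is well defined. The latter enters only in the last sentence of the proof.

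Several ingredients come from earlier work. The refinement step is Bowen's splitting argument (\cite[Sections 4 and 5]{B10a}, \cite[Proposition 5.1]{B10c}), carried out for families of partitions. Equivalently, it is his argument applied to an induced action, as we explain after Lemma \ref{LEM REFINE}. Induced actions appear together with the subgroup formula in \cite[Section 3]{S15}, where the formula is an input. Sums of vertex and edge entropies over a finite base graph are used by Backhausz--Gerencs\'er--Harangi \cite{BGH} in the study of factors of IID. The inequality of Lemma \ref{LEM TREE} is \cite[Corollary 5.11(ii)]{S14}. Our proof of it is essentially the pair of entropy estimates found inside the proof of \cite[Theorem 5.8]{S14}, with the Markov approximation removed. In a related spirit, Shlyakhtenko \cite[Lemma 2.1]{Sh26} recently used submodularity alone to show that f-invariant entropy is independent of the free generating set.

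\subsection*{Organization}
Section \ref{SEC DEFN} fixes notation and states the standard facts we use. Section \ref{SEC FINV} introduces the sum described above and proves the refinement lemma. Theorem \ref{THM MAIN} is proved in Section \ref{SEC SUBFORM}.

\section{Definitions and Notation} \label{SEC DEFN}

Throughout, $G$ is a free group with finite free generating set $S$, acting on a standard probability space $(X, \mu)$ by measure preserving bijections. The set of elements of $S$-word length at most $m$ is denoted $B_S(m)$.

A \emph{partition} will always mean a countable measurable partition $\alpha$ of $X$ whose Shannon entropy $\sH(\alpha) = -\sum_{A \in \alpha} \mu(A) \log \mu(A)$ is finite. We write $\alpha \leq \beta$ when $\beta$ refines $\alpha$. For finite non-empty $V \subseteq G$ we put $V \cdot \alpha = \bigvee_{v \in V} v \cdot \alpha$, which again has finite entropy. Note that $U \cdot (V \cdot \alpha) = U V \cdot \alpha$. A partition is \emph{generating} for $G$ if its $G$-translates generate the $\sigma$-algebra of $X$ modulo null sets.

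The \emph{mutual information} of two partitions is
$$\sI(\alpha, \beta) = \sH(\alpha) + \sH(\beta) - \sH(\alpha \vee \beta).$$
It is symmetric, and it satisfies $\sI(\alpha, \alpha) = \sH(\alpha)$ and $\sI(g \cdot \alpha, g \cdot \beta) = \sI(\alpha, \beta)$ for $g \in G$. It is also monotone:
\begin{equation} \label{EQ MONO}
\alpha \leq \alpha' \text{ and } \beta \leq \beta' \quad \Longrightarrow \quad \sI(\alpha, \beta) \leq \sI(\alpha', \beta').
\end{equation}
Indeed $\sI(\alpha, \beta) = \sH(\alpha) - \sH(\alpha / \beta)$, and the conditional entropy $\sH(\alpha / \beta)$ does not increase when $\beta$ is refined \cite[Chapter 14]{Gl03}. Symmetry handles the other variable.

We will use the following classical theorem (see \cite[Theorem 2.9]{MKS} or \cite[Section I.3]{LS77}).

\begin{thm}[Schreier] \label{THM SCHREIER}
Let $H \leq G$. The right cosets of $H$ have a set of representatives $\Delta$ which contains every initial segment, including $1_G$, of the reduced word of each of its elements. Write $\overline{g} \in \Delta$ for the representative of $H g$, and put
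$$t(\delta, s) = \delta s \, (\overline{\delta s})^{-1} \qquad (\delta \in \Delta, \ s \in S).$$
Then the elements $t(\delta, s)$ with $\delta s \notin \Delta$ are pairwise distinct and form a free generating set $T$ for $H$.
\end{thm}

Call a pair $(\delta, s) \in \Delta \times S$ \emph{internal} if $\delta s \in \Delta$, in which case $t(\delta, s) = 1_G$, and \emph{external} otherwise. For an internal pair, the shorter of the words $\delta$ and $\delta s$ is obtained from the longer by deleting its last letter. Sending each internal pair to the longer word is a bijection onto $\Delta \setminus \{1_G\}$. So if $H$ has finite index $n$, there are exactly $n - 1$ internal pairs, and $T$ is finite.

\section{f-invariant entropy} \label{SEC FINV}

In terms of mutual information, the quantity from the introduction is
$$F_G(S, \alpha) = \sH(\alpha) - \sum_{s \in S} \sI(\alpha, s \cdot \alpha).$$
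We extend it to families of partitions. Let $C$ be a finite non-empty set on which $G$ acts on the right. For a family $\xi = (\xi_c)_{c \in C}$ of partitions of $X$, define
$$\Phi(\xi) = \sum_{c \in C} \sH(\xi_c) - \sum_{s \in S} \sum_{c \in C} \sI(\xi_c, s \cdot \xi_{c s}).$$
If every $\xi_c$ equals $\alpha$, then $\Phi(\xi) = |C| \cdot F_G(S, \alpha)$.

\begin{lem} \label{LEM REFINE}
Let $\alpha$ be a partition and let $m \geq 0$. If $\alpha \leq \xi_c \leq B_S(m) \cdot \alpha$ for every $c \in C$, then
$$|C| \cdot F_G(S, B_S(m) \cdot \alpha) \leq \Phi(\xi).$$
\end{lem}

\begin{proof}
For $u \in S \cup S^{-1}$ put $J_u(\xi) = \sum_{c} \sI(\xi_c, u \cdot \xi_{c u})$, so that $\Phi(\xi) = \sum_c \sH(\xi_c) - \sum_{s \in S} J_s(\xi)$. Translating each term by $u^{-1}$ and indexing the sum by $c u$ shows that $J_u = J_{u^{-1}}$.

Let $\xi$ be any family, let $u \in S \cup S^{-1}$, and let $\gamma$ be a partition with $\gamma \leq \xi_c$ for all $c$. We claim that the family $\xi'_c = \xi_c \vee u \cdot \gamma$ satisfies $\Phi(\xi') \leq \Phi(\xi)$. Since $u \cdot \gamma \leq u \cdot \xi_{c u}$, we have $\xi'_c \vee u \cdot \xi_{c u} = \xi_c \vee u \cdot \xi_{c u}$. By \eqref{EQ MONO} and the definition of $\sI$,
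$$\sI(\xi'_c, u \cdot \xi'_{c u}) \geq \sI(\xi'_c, u \cdot \xi_{c u}) = \sI(\xi_c, u \cdot \xi_{c u}) + \sH(\xi'_c) - \sH(\xi_c).$$
Summing over $c$, we see that $J_u = J_{u^{-1}}$ increases by at least as much as $\sum_c \sH(\xi_c)$ does. None of the other $J_s$ decreases, again by \eqref{EQ MONO}. This proves the claim.

Now start from the family in the statement. Go through the elements $g \neq 1_G$ of $B_S(m)$ in order of non-decreasing length, each time joining $g \cdot \alpha$ to every member of the family. We can write $g = u g'$ with $u \in S \cup S^{-1}$ and $g'$ shorter than $g$, and by the time we reach $g$ every member refines $g' \cdot \alpha$. So the claim, with $\gamma = g' \cdot \alpha$, shows that no step increases $\Phi$. At the end, every member equals $B_S(m) \cdot \alpha$.
\end{proof}

Although we will not need it, $\Phi$ has a dynamical meaning. Give $C$ the uniform measure and let $G$ act on $X \times C$ by $g \cdot (x, c) = (g \cdot x, c g^{-1})$. When $C$ is the coset space of $H$, this is the action induced from $H$. The value of $F_G$ on the partition $\{A \times \{c\} : c \in C, \ A \in \xi_c\}$ is $\Phi(\xi) / |C| + (1 - |S|) \log |C|$, and the steps in the above proof are splittings of this partition in Bowen's sense.

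When $C$ is a single point, Lemma \ref{LEM REFINE} says that
\begin{equation} \label{EQ POINT}
\alpha \leq \beta \leq B_S(m) \cdot \alpha \quad \Longrightarrow \quad F_G(S, B_S(m) \cdot \alpha) \leq F_G(S, \beta).
\end{equation}
In particular $F_G(S, B_S(m) \cdot \alpha)$ is non-increasing in $m$, and we may set
$$f_G(S, \alpha) = \lim_{m \to \infty} F_G(S, B_S(m) \cdot \alpha) = \inf_{m \geq 0} F_G(S, B_S(m) \cdot \alpha) \in [-\infty, \infty).$$
The definition of f-invariant entropy rests on the following theorem.

\begin{thm}[Bowen, \cite{B10a}, \cite{B10b}, {\cite[Theorem 5.3]{B10c}}] \label{THM BOWEN}
The number $f_G(S, \alpha)$ is the same for all free generating sets $S$ of $G$ and all generating partitions $\alpha$ of finite Shannon entropy.
\end{thm}

This common value is $f_G(X, \mu)$.

\section{Subgroups and f-invariant entropy} \label{SEC SUBFORM}

Fix a subgroup $H \leq G$ of finite index $n$, and take $\Delta$ and $T$ from Theorem \ref{THM SCHREIER}. Everything in Section \ref{SEC FINV} applies to $(H, T)$ as well as to $(G, S)$. We prove one lemma for each of the two inequalities.

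\begin{lem} \label{LEM COSET}
Let $\beta$ be a partition, let $C$ be the set of right cosets of $H$, and put $\xi_{H \delta} = \delta^{-1} \cdot \beta$ for $\delta \in \Delta$. Then $\Phi(\xi) = F_H(T, \beta)$.
\end{lem}

\begin{proof}
Each of the $n$ members of the family has entropy $\sH(\beta)$. For $(\delta, s) \in \Delta \times S$, translating by $\delta$ gives
$$\sI(\xi_{H \delta}, s \cdot \xi_{H \delta s}) = \sI \big( \delta^{-1} \cdot \beta, \, s (\overline{\delta s})^{-1} \cdot \beta \big) = \sI(\beta, t(\delta, s) \cdot \beta).$$
This equals $\sH(\beta)$ for each of the $n - 1$ internal pairs, while the external pairs list each element of $T$ once. Hence
\[
\Phi(\xi) = n \cdot \sH(\beta) - (n - 1) \cdot \sH(\beta) - \sum_{t \in T} \sI(\beta, t \cdot \beta) = F_H(T, \beta). \qedhere
\]
\end{proof}

\begin{lem} \label{LEM TREE}
Every partition $\gamma$ satisfies $F_H(T, \Delta \cdot \gamma) \leq n \cdot F_G(S, \gamma)$.
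\end{lem}

\begin{proof}
Build $\Delta$ from $\{1_G\}$ by adding its elements one at a time, in order of non-decreasing length. Suppose that $g$ is being added to the set $K$ built so far, and let $(\delta, s)$ be the internal pair corresponding to $g$. One of $\delta$ and $\delta s$ is $g$ and the other lies in $K$. So by \eqref{EQ MONO},
$$\sH(K \cdot \gamma \vee g \cdot \gamma) - \sH(K \cdot \gamma) = \sH(\gamma) - \sI(K \cdot \gamma, g \cdot \gamma) \leq \sH(\gamma) - \sI(\gamma, s \cdot \gamma).$$
Adding these inequalities gives
$$\sH(\Delta \cdot \gamma) \leq n \cdot \sH(\gamma) - \sum_{(\delta, s) \text{ internal}} \sI(\gamma, s \cdot \gamma).$$
If $(\delta, s)$ is external and $t = t(\delta, s)$, then $\delta \in \Delta$ and $\delta s \in t \Delta$. Thus $\sI(\Delta \cdot \gamma, t \Delta \cdot \gamma) \geq \sI(\delta \cdot \gamma, \delta s \cdot \gamma)$ by \eqref{EQ MONO}, and so
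$$\sum_{t \in T} \sI(\Delta \cdot \gamma, t \Delta \cdot \gamma) \geq \sum_{(\delta, s) \text{ external}} \sI(\gamma, s \cdot \gamma).$$
Subtracting, we obtain
\[
F_H(T, \Delta \cdot \gamma) \leq n \cdot \sH(\gamma) - \sum_{(\delta, s) \in \Delta \times S} \sI(\gamma, s \cdot \gamma) = n \cdot F_G(S, \gamma). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM MAIN}]
A partition which is generating for $H$ is generating for $G$. Conversely, if $\alpha$ is generating for $G$, then $\Delta \cdot \alpha$ is generating for $H$, because $G = H \Delta$. Hence $f_G(X, \mu)$ is defined exactly when $f_H(X, \mu)$ is. Assume that both are defined, let $\alpha$ be generating for $G$, and fix $k \geq 0$.

First put $\beta = B_T(k) \Delta \cdot \alpha$ and choose $m$ with $\Delta^{-1} B_T(k) \Delta \subseteq B_S(m)$. For every $\delta \in \Delta$ we have $\delta \cdot \alpha \leq \beta$, and therefore $\alpha \leq \delta^{-1} \cdot \beta \leq B_S(m) \cdot \alpha$. Lemmas \ref{LEM REFINE} and \ref{LEM COSET} give
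$$n \cdot f_G(S, \alpha) \leq n \cdot F_G(S, B_S(m) \cdot \alpha) \leq F_H(T, B_T(k) \Delta \cdot \alpha).$$

Next, using $G = H \Delta$, choose $\ell$ with $\Delta B_S(k) \subseteq B_T(\ell) \Delta$. Then $\Delta \cdot \alpha \leq \Delta B_S(k) \cdot \alpha \leq B_T(\ell) \Delta \cdot \alpha$. By \eqref{EQ POINT} for the group $H$, followed by Lemma \ref{LEM TREE} with $\gamma = B_S(k) \cdot \alpha$,
$$f_H(T, \Delta \cdot \alpha) \leq F_H(T, \Delta B_S(k) \cdot \alpha) \leq n \cdot F_G(S, B_S(k) \cdot \alpha).$$

Letting $k \to \infty$ in the last two displays, we find that $f_H(T, \Delta \cdot \alpha) = n \cdot f_G(S, \alpha)$. By Theorem \ref{THM BOWEN}, this reads $f_H(X, \mu) = |G : H| \cdot f_G(X, \mu)$.
\end{proof}

\end{document}
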